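\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZL}{\mathrm{ZL}^1(G)}
\newcommand{\AM}{\mathrm{AM}}
\newcommand{\fA}{\mathcal{A}}
\newcommand{\ptp}{\mathbin{\widehat{\otimes}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Non-amenability of centres of group algebras]
{A short proof of non-amenability for centres of compact group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Azimifard, Samei and Spronk proved that the centre $\ZL$ of the group
algebra fails to be amenable for two classes of compact groups: the
non-abelian connected ones, and the infinite products of non-abelian
finite groups. We treat both classes by one elementary argument.
Amenability places any sequence of minimal idempotents of $\ZL$ under a
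single integrable function, and dominated convergence then bounds the
degrees of the irreducible representations. The argument applies to every
compact group, so it also proves the remaining direction of those authors'
conjecture.
\end{abstract}

\maketitle

Throughout, $G$ is a compact group, and $\ZL$ is the centre of the
convolution algebra $\mathrm{L}^1(G)$, that is, the algebra of integrable
class functions. Our purpose is to give a short proof of the main result
of A.~Azimifard, E.~Samei and N.~Spronk \cite[Thms.\ 1.7 and 1.10]{ass}.

\begin{theorem}\label{theo:main}
The algebra $\ZL$ is not amenable in either of the following cases:

{\bf (i)} $G$ is connected and non-abelian;

{\bf (ii)} $G$ is a product of infinitely many non-abelian finite groups.
\end{theorem}

In \cite{ass} the two cases have separate proofs, and each depends on work
of D.~Rider \cite{rider}. For (i), amenability is converted into the
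existence of a certain central measure on $G\times G$. This measure is
ruled out by the structure theory of connected compact groups together
with Rider's result on the decay of normalised characters of simple Lie
groups. For (ii), the amenability constants of the factors are kept away
from $1$ by Rider's gap theorem for norms of central idempotents.
Y.~Choi \cite{choi} removed Rider's theorem from the proof of (ii), and
obtained the sharp lower bound $7/4$, by an analysis of just non-abelian
finite groups.

We use none of these results. From Schur's lemma, the identity
$\int_G|\chi_\pi|^2=1$ and the convergence theorems of integration we
obtain the following statement (Section \ref{ssec:degrees}).

\begin{theorem}\label{theo:degrees}
If $\ZL$ is amenable, then the degrees of the irreducible representations
of $G$ are bounded.
\end{theorem}

Theorem \ref{theo:main} follows, because the groups in (i) and (ii) have
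irreducible representations of arbitrarily large degree. This fact is
classical, but we include direct proofs (Sections \ref{ssec:connected}
and \ref{ssec:products}), so that no Lie theory is needed anywhere.

Theorem \ref{theo:degrees} also completes the proof of
\cite[Conj.\ 0.1]{ass}, which asserts that $\ZL$ is amenable exactly when
$G$ has an open abelian subgroup (Section \ref{ssec:amenable}).
M.~Alaghmandan and J.~Crann \cite{alaghmandanc} proved that this condition
is sufficient. A hypergroup version of the equivalence had been announced
in the preprint \cite{azimifard}, which we cite from memory and do not
use. Gaps in both directions of an earlier claimed proof are reported in
\cite[Sec.\ 4.1]{alaghmandanc}, and necessity is still recorded as a
conjecture in \cite{vujicic}.

\subsection{Amenability}
For a Banach algebra $\fA$, the projective tensor product $\fA\ptp\fA$
carries module actions and a multiplication map $m:\fA\ptp\fA\to\fA$,
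determined by
\[
a\cdot(b\otimes c)=ab\otimes c,\qquad
(b\otimes c)\cdot a=b\otimes ca,\qquad m(b\otimes c)=bc.
\]
As in \cite{ass}, we take B.~E.~Johnson's criterion \cite{johnson} as the
definition: $\fA$ is {\it amenable} if it has a {\it bounded approximate
diagonal}, meaning a bounded net $(\mu_\alpha)$ in $\fA\ptp\fA$ such that
\begin{equation}\label{eq:bad}
\mu_\alpha\cdot a-a\cdot\mu_\alpha\to0\quad\text{and}\quad
m(\mu_\alpha)a\to a\qquad(a\in\fA).
\end{equation}
The {\it amenability constant} $\AM(\fA)$ is the infimum of
$\sup_\alpha\norm{\mu_\alpha}$ over all such nets, and is $\infty$ if
there are none.

\section{Compact groups}

\subsection{Notation}
Integrals are taken against the Haar probability measure $\lambda$. Write
$\widehat{G}$ for the set of irreducible unitary representations of $G$,
up to equivalence. For $\pi$ in $\widehat{G}$, let $d_\pi$ be its degree
and $\chi_\pi$ its character. We have
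\begin{equation}\label{eq:schur}
|\chi_\pi|\leq d_\pi\quad\text{and}\quad\int_G|\chi_\pi|^2=1;
\end{equation}
see \cite[Ch.\ 5]{folland} for the basic representation theory of compact
groups. Put $p_\pi=d_\pi\chi_\pi$, which belongs to $\ZL$.

If $f\in\ZL$, then $\int_Gf(s)\pi(s^{-1})\,ds$ commutes with $\pi(G)$. By
Schur's lemma it equals $\varphi_\pi(f)I$ for a scalar $\varphi_\pi(f)$.
The linear functional $\varphi_\pi$ satisfies
\begin{equation}\label{eq:phi}
|\varphi_\pi(f)|\leq\norm{f}_1,\qquad
f*p_\pi=\varphi_\pi(f)p_\pi,\qquad \varphi_\pi(p_\pi)=1.
\end{equation}
The first relation holds because $\pi$ is unitary. The second comes from
$f*\chi_\pi(t)=\mathrm{Tr}\int_Gf(s)\pi(s^{-1})\pi(t)\,ds$. The third
follows from (\ref{eq:schur}) on taking the trace in the definition of
$\varphi_\pi$.

\subsection{Approximate diagonals and degrees of representations}
\label{ssec:degrees}
All of the functions $p_\pi$ are limits of slices of one approximate
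diagonal, and all slices of a tensor have a common majorant. This gives
the following estimate.

\begin{lemma}\label{lem:max}
For each non-empty finite subset $F$ of $\widehat{G}$,
\[
\int_G\max_{\pi\in F}|p_\pi|\leq\AM(\ZL).
\]
\end{lemma}

\begin{proof}
Let $(\mu_\alpha)$ be a bounded approximate diagonal for $\ZL$, and let
$C>\sup_\alpha\norm{\mu_\alpha}$. Define contractions
$S_\pi:\ZL\ptp\ZL\to\ZL$ by $S_\pi(f\otimes g)=\varphi_\pi(g)f$. By
(\ref{eq:phi}),
\[
S_\pi\bigl(f\otimes(g*p_\pi)\bigr)=S_\pi(f\otimes g)
\quad\text{and}\quad
S_\pi\bigl((p_\pi*f)\otimes g\bigr)=f*g*p_\pi.
\]
Extending these identities by linearity and continuity, and then using
(\ref{eq:bad}), we get
\begin{equation}\label{eq:slice}
S_\pi(\mu_\alpha)=m(\mu_\alpha)*p_\pi
+S_\pi(\mu_\alpha\cdot p_\pi-p_\pi\cdot\mu_\alpha)\longrightarrow p_\pi
\quad\text{in }\mathrm{L}^1(G).
\end{equation}

Now fix $\alpha$ and write $\mu_\alpha=\sum_{j=1}^\infty f_j\otimes g_j$
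with $\sum_j\norm{f_j}_1\norm{g_j}_1\leq C$. For each $\pi$ we have,
almost everywhere,
\[
|S_\pi(\mu_\alpha)|=\Bigl|\sum_j\varphi_\pi(g_j)f_j\Bigr|
\leq\sum_j\norm{g_j}_1|f_j|.
\]
The function on the right does not depend on $\pi$ and has integral at
most $C$. Therefore
\[
\int_G\max_{\pi\in F}|p_\pi|\leq
C+\sum_{\pi\in F}\norm{p_\pi-S_\pi(\mu_\alpha)}_1.
\]
By (\ref{eq:slice}), the last sum tends to $0$ along the net.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:degrees}]
Suppose that $\ZL$ is amenable and that $d_{\pi_n}\to\infty$ for some
sequence $(\pi_n)$ in $\widehat{G}$. By Lemma \ref{lem:max} and monotone
convergence, the function
\[
w=\sup_n d_{\pi_n}|\chi_{\pi_n}|
\]
is integrable. In particular it is finite almost everywhere, so
$|\chi_{\pi_n}|\leq w/d_{\pi_n}\to0$ almost everywhere. Moreover
$|\chi_{\pi_n}|^2\leq d_{\pi_n}|\chi_{\pi_n}|\leq w$. Dominated
convergence gives $\int_G|\chi_{\pi_n}|^2\to0$, whereas each of these
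integrals equals $1$.
\end{proof}

The nearest antecedent of this argument is the proof of
\cite[Thm.\ 1.7]{ass}, which also ends by applying dominated convergence
to a sequence of characters. There the pointwise decay is imported from
\cite{rider}; here it is a consequence of amenability. Slicing a diagonal
by a multiplicative functional is a standard device, and the inequality
$|\chi_\pi|^2\leq d_\pi|\chi_\pi|$ is used in \cite{acs1} to study the
norm of a single $p_\pi$. What we add is that the maximum over $\pi$ can
be taken inside the integral.

\subsection{Connected groups}\label{ssec:connected}
The next lemma is well known; see \cite{kaplansky,moore}. The proof below
combines Frobenius's formula for the mean of a character over commutators
with the familiar method of counting commuting pairs by means of
centralisers \cite{gustafson}.

\begin{lemma}\label{lem:connected}
If $G$ is connected and $d=\sup_{\pi\in\widehat{G}}d_\pi$ is finite, then
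$G$ is abelian.
\end{lemma}

\begin{proof}
Let $\psi=\chi_\pi/d_\pi$, where $\pi\in\widehat{G}$. Schur's lemma gives
$\int_G\pi(ts^{-1}t^{-1})\,dt=\overline{\psi(s)}I$, so
$\int_G\psi(sts^{-1}t^{-1})\,dt=|\psi(s)|^2$. Since
$\int_G|\psi|^2=d_\pi^{-2}$, we obtain
\begin{equation}\label{eq:frobenius}
\int_G\int_G\psi(sts^{-1}t^{-1})\,dt\,ds\geq d^{-2}.
\end{equation}
The normalised character of any finite-dimensional unitary representation
is a convex combination of irreducible ones, so it too satisfies
(\ref{eq:frobenius}).

Fix $\sigma$ in $\widehat{G}$, and consider the closed subgroups
\[
H_s=\{t\in G:\sigma(s)\sigma(t)=\sigma(t)\sigma(s)\},\qquad
Z=\bigcap_{t\in G}H_t=\{s\in G:H_s=G\}.
\]
Put $u=(1+\chi_\sigma)/(1+d_\sigma)$, so that $u^n$ is the normalised
character of $(1\oplus\sigma)^{\otimes n}$. The number $u(x)$ is the mean
of $1$ and the eigenvalues of $\sigma(x)$. Hence $u(x)=1$ if
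$\sigma(x)=I$, and $|u(x)|<1$ otherwise. Take $\psi=u^n$ in
(\ref{eq:frobenius}) and let $n\to\infty$. Dominated convergence, first in
$t$ and then in $s$, gives
\[
\int_G\lambda(H_s)\,ds\geq d^{-2}.
\]
A closed subgroup of positive measure has finite index, so it is open, and
by connectedness it equals $G$. Thus $\lambda(H_s)=1_Z(s)$, and the last
display says that $\lambda(Z)\geq d^{-2}$. For the same reason, then,
$Z=G$; that is, $\sigma(G)$ is abelian. As the irreducible representations
separate the points of $G$, the group $G$ is abelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main} (i)]
The degrees are unbounded by Lemma \ref{lem:connected}, so $\ZL$ is not
amenable by Theorem \ref{theo:degrees}.
\end{proof}

\subsection{Products of finite groups}\label{ssec:products}
In this case representations of large degree can be written down.

\begin{proof}[Proof of Theorem \ref{theo:main} (ii)]
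Choose $n$ of the factors, say $G_1,\dots,G_n$. Being non-abelian, each
$G_i$ has an irreducible representation $\sigma_i$ of degree at least $2$.
The representation $s\mapsto\sigma_1(s_1)\otimes\dots\otimes\sigma_n(s_n)$
of $G$ has degree at least $2^n$. It is irreducible, since its character
has $\mathrm{L}^2$-norm $\prod_i\norm{\chi_{\sigma_i}}_2=1$. As $n$ is
arbitrary, $\ZL$ is not amenable by Theorem \ref{theo:degrees}.
\end{proof}

This finishes the proof of Theorem \ref{theo:main}. Although we did not
need a gap for amenability constants, Lemma \ref{lem:max} provides one.
Let $\pi\in\widehat{G}$ have degree $d\geq2$. For $0\leq x\leq d$ we have
\[
\max(1,dx)\geq\frac{d^2(1+x^2)}{d^2+1},
\]
because the right side is increasing and convex, and equality holds at
$x=1/d$ and at $x=d$. Put $x=|\chi_\pi(s)|$, integrate, and apply the
lemma with $F=\{1,\pi\}$. This gives $\AM(\ZL)\geq2d^2/(d^2+1)\geq8/5$ for
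every non-abelian compact $G$. For finite groups this is a little weaker
than Choi's sharp bound $7/4$.

\subsection{The amenable centres}\label{ssec:amenable}
To deduce \cite[Conj.\ 0.1]{ass} we quote two published results, neither
of which has been used above. By C.~C.~Moore's theorem \cite{moore}, a
compact group has irreducible representations of bounded degree if and
only if it has an open abelian subgroup. By
\cite[Cor.\ 4.5]{alaghmandanc}, if a compact group $G$ has an open abelian
subgroup, then $\ZL$ is amenable.

\begin{corollary}
For a compact group $G$, the following are equivalent:

{\bf (i)} $\ZL$ is amenable;

{\bf (ii)} $\sup_{\pi\in\widehat{G}}d_\pi<\infty$;

{\bf (iii)} $G$ has an open abelian subgroup.
\end{corollary}

\begin{proof}
Theorem \ref{theo:degrees} is (i) $\Rightarrow$ (ii). The two quoted
results give (ii) $\Rightarrow$ (iii) and (iii) $\Rightarrow$ (i).
\end{proof}

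Our proof gives no bound for the degrees in terms of $\AM(\ZL)$, and no
such bound exists. An extraspecial group of order $2^{2k+1}$ has an
irreducible representation of degree $2^k$, while the amenability constant
of the centre of its group algebra is $2-4^{-k}$; see \cite{acs2} and
\cite[Sec.\ 4]{choi}. Thus Theorem \ref{theo:degrees} cannot be reached
through a lower estimate for finite groups that grows with the largest
degree, a possibility raised in \cite[Sec.\ 1.5]{ass}.

\end{document}
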